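\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\wL}{\widetilde{L}}
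\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{From Tits polygons to root-graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $6$-plump Tits hexagon with commutator relations of type $AG_2$, in characteristic different from $2$, $3$ and $5$, arises from a structurable algebra with a conjugate-supplementary idempotent. This is the converse of a recent construction of De Medts and Smet. It needs no assumption of finite dimension, simplicity or non-degeneracy.

The result is one case of a uniform theorem for triangles, quadrangles and hexagons. Starting from the abstract group, we construct a Lie algebra graded by $A_2$, $BC_2$ or $AG_2$ on which the root groups act by exponentials. For quadrangles, we assume that the rank one groups of the long roots are special. When the group is simple, so is the Lie algebra, and known classification theorems then apply.
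\end{abstract}

\maketitle

\section{Introduction}

This paper starts from the work of De Medts and Smet \cite{DMS} on the generalized root system $AG_2$, which consists of the twelve roots of $G_2$ and the doubles of the six short ones. They prove that a centerless Lie algebra graded by $AG_2$, with a grading subalgebra $\ssl_3$, is the Tits--Kantor--Koecher algebra $K(\A)$ of a structurable algebra $\A$ containing an idempotent $t$ with $t+\overline t=1$. Exponentiating the root spaces gives twelve root groups. For the central simple examples with non-zero root spaces, they decide when these are the root groups of a Tits hexagon. This leaves the opposite question, on which the classification of such hexagons depends: \emph{does every Tits hexagon with these commutator relations come from a Lie algebra?}

Tits polygons were introduced by M\"uhlherr and Weiss \cite{MW22} as a generalization of the Moufang polygons of \cite{TW}. They are equivalent to stable root graded groups of rank two \cite{MW19a}. In rank at least three, root graded groups have been coordinatized by Shi \cite{Shi} and Wiedemann \cite{Wie}; see also \cite{Vor}. In rank two, the known results treat one family at a time. Building on work of Faulkner \cite{Fau}, M\"uhlherr and Weiss showed that $5$-plump Tits triangles are parametrized by alternative rings \cite{MW19b}. They also characterized a class of hexagons attached to exceptional groups \cite{MW19a}, and studied the exceptional and the pseudo-quadratic quadrangles \cite{MW20,MW26a}.

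The closest result to ours is their theorem on hexagons of type $AG_2$ \cite[Theorem~11.1]{MW26b}, which we know through the account in \cite{DMS}. Its hypotheses exclude both the large exceptional hexagons and the classical hexagons of type~$+1$. The passage from Lie algebras to groups is carried out in \cite{DW,DMS}. We are not aware of a general construction in the other direction.

We give such a construction. Let $\Gamma$ be a $6$-plump Tits triangle, quadrangle or hexagon whose commutator relations follow $\Phi=A_2$, $BC_2$ or $AG_2$, respectively, in characteristic different from $2$, $3$ and $5$. For quadrangles, assume that the long rank one groups are special. We show that the group $G$ generated by the root groups acts faithfully on a $\Phi$-graded Lie algebra $L$, in such a way that
\[ U_\alpha=\exp\bigl(\ad(L_\alpha\oplus L_{2\alpha})\bigr) \]
for every root group $U_\alpha$ (Theorem~\ref{th:main}). For hexagons, it follows that $L\cong K(\A)$ and that $\Gamma$ is the hexagon of a pair $(\A,t)$ (Theorem~\ref{th:hex}). So a single algebraic structure accounts for all these hexagons, including the two families mentioned above. If $G$ is simple, then so is $L$, and we obtain explicit lists (Corollary~\ref{co:simple}). We do not treat the characteristics $2$, $3$ and $5$, so our results do not replace the characteristic-free parts of the work cited above. The case of triangles is not new.

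The commutator relations only involve roots that are not opposite. Through the Lazard correspondence, they yield a nilpotent Lie algebra for each half-plane. The difficulty is to bracket opposite root spaces. The root groups can be infinite-dimensional, so there is no algebraic group to differentiate, and a short rank one group need not come with an $\ssl_2$-triple. We extract polynomial identities of degree at most four from the Weyl elements, and combine them with the rank two structure to show that two opposite root spaces generate a Lie algebra of the expected size. This gives two parabolic Lie algebras, which we glue inside a Tanaka prolongation \cite{Tan}. No coordinates are used.

Section~\ref{se:def} fixes the hypotheses, and Section~\ref{se:lazard} linearizes the root groups. The grading is found in Section~\ref{se:grading}. Section~\ref{se:rank1} deals with opposite roots and is the heart of the proof. We construct $L$ in Section~\ref{se:glue} and the action of $G$ in Section~\ref{se:action}. Section~\ref{se:hex} contains the applications.

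\medskip

In all that follows, $k$ is $\mathbb{Q}$ or a prime field $\mathbb{F}_p$ with $p\geq 7$.

\section{Tits polygons of shape $\Phi$}\label{se:def}

Let $n\in\{3,4,6\}$, and let $\Phi$ be $A_2$, $BC_2$ or $AG_2$, respectively. The positive roots are
\begin{align*}
A_2&:\quad a,\ b,\ a+b;\\
BC_2&:\quad a,\ b,\ a+b,\ 2a+b,\ 2a,\ 2a+2b;\\
AG_2&:\quad a,\ b,\ a+b,\ 2a+b,\ 3a+b,\ 3a+2b,\ 2a,\ 2a+2b,\ 4a+2b.
\end{align*}
Number the indivisible roots cyclically as $\alpha_i$ ($i\in\Z/2n\Z$), with $\alpha_1=b$ and $\alpha_n=a$. An indivisible root $\alpha$ is \emph{short} if $2\alpha\in\Phi$, and \emph{long} otherwise. In particular, $b$ is long. If $\beta$ is long, then $|\langle\delta,\beta^\vee\rangle|\leq2$ for all $\delta\in\Phi$. Let $W$ be the Weyl group and $\Lambda:=\Z a+\Z b$.

Let $\Gamma$ be a Tits $n$-gon with a fixed apartment, let $U_i=U_{\alpha_i}$ be the corresponding root groups, and let $G\leq\Aut(\Gamma)$ be the group they generate. Let $\widetilde W$ be the stabilizer of the apartment in $G$, and let $H$ be its pointwise stabilizer. Then $\widetilde W/H\cong W$, and $\widetilde W$ permutes the root groups accordingly. Put $G_\alpha:=\langle U_\alpha,U_{-\alpha}\rangle$ and $U_{[i,j]}:=\langle U_i,\dots,U_j\rangle$.

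A \emph{Weyl element} for $\alpha$ is an element $\mu=u'uu''$ of $\widetilde W$ inducing the reflection $s_\alpha$, with $u\in U_\alpha$ and $u',u''\in U_{-\alpha}$. The elements $u$ that occur in this way are called \emph{invertible}. We use the following standard properties; see \cite[Chapter~1]{MW22} and \cite{MW19a}.
\begin{enumerate}[label=(T\arabic*)]
\item $[U_i,U_j]\leq U_{[i+1,j-1]}$ for $i<j<i+n$, and the product map from $U_i\times\dots\times U_{i+n-1}$ to $U_{[i,i+n-1]}$ is bijective.
\item $U_{[i,i+n-1]}H\cap U_{[i+n,i+2n-1]}=1$.
\item Every $U_\alpha$ contains an invertible element.
\item $G_\alpha H=U_{-\alpha}U_\alpha U_{-\alpha}H$.
\end{enumerate}
Moreover, $G$ is transitive on edges, and $\Gamma$ can be reconstructed from $G$, $H$ and the root groups.

The polygon is \emph{$m$-plump} if any $m$ or fewer neighbors of a vertex are all opposite to some further neighbor. The group $U_\alpha$ acts regularly on the neighbors of a suitable vertex that are opposite to a fixed one. So $6$-plumpness gives the following property.
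\begin{enumerate}[label=(T\arabic*),start=5]
\item For any $g_1,\dots,g_5\in U_\alpha$, there is $u\in U_\alpha$ such that all $g_ju$ are invertible.
\end{enumerate}
In particular, $U_\alpha$ is generated by its invertible elements.

\begin{definition}\label{def:shape}
We say that $\Gamma$ has \emph{shape $\Phi$} if there are subgroups $U_{2\alpha}\leq U_\alpha$, for $\alpha$ short, such that
\[ [U_\gamma,U_\delta]\leq\langle U_{r\gamma+s\delta}\mid r,s\in\Z_{>0},\ r\gamma+s\delta\in\Phi\rangle \]
for all $\gamma,\delta\in\Phi$ that do not point in opposite directions. If $n=4$, we also require that $G_\beta$ is \emph{special} for $\beta$ long, i.e., that $u'=u''$ in every Weyl element $u'uu''$ for $\beta$.

We say that $\Gamma$ has \emph{characteristic $0$} if all $U_\gamma$ ($\gamma\in\Phi$) are uniquely divisible, and \emph{characteristic $p$} if they all have exponent dividing $p$.
\end{definition}

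\begin{remark}
The groups $U_{2\alpha}$ may be trivial, so the types $B_2$ and $G_2$ are included. The term ``special'' is that of \cite{Tim}. For $n=3$ and $n=6$, we will see that the long rank one groups are automatically special. We impose the condition for $n=4$ because the commutator relations do not detect the lengths of the roots there. For instance, $\mathrm{Spin}_5(k)\ltimes k^4$ has commutator relations of type $B_2$, although the halves of the long roots occur as weights.
\end{remark}

Until the end of Section~\ref{se:action}, \emph{$\Gamma$ is a $6$-plump Tits $n$-gon of shape $\Phi$ and of the same characteristic as $k$}. These hypotheses are unchanged if we reverse the cyclic order, so every statement also holds in its mirror version.

\section{From root groups to nilpotent Lie algebras}\label{se:lazard}

The Lazard correspondence \cite{Laz} (see \cite[Chapter~10]{Khu}) identifies nilpotent groups of class at most $6$ with unique square, cube and fifth roots and nilpotent Lie algebras of class at most $6$ over $\Z[1/30]$. The filtration by height shows that $U_{[i,i+n-1]}$ has class at most $6$. As an iterated extension of root groups, it is uniquely divisible or a $p$-group. Hence it is the exponential of a Lie algebra $\fu_i\oplus\dots\oplus\fu_{i+n-1}$ over $k$, where $\fu_j=\fu_{\alpha_j}:=\log U_j$.

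Put $L_*:=\bigoplus_{i}\fu_i$. The bracket of $\fu_i$ and $\fu_j$ is defined unless $j=i+n$, and
\[ [\fu_i,\fu_j]\subseteq\fu_{i+1}\oplus\dots\oplus\fu_{j-1}\qquad(i<j<i+n). \]
The group $\widetilde W$ acts on $L_*$ and preserves this partial bracket. We call $x\in\fu_\alpha$ invertible if $\exp(x)$ is.

The two \emph{sides} of $\alpha=\alpha_i$ are the Lie algebras $\fu_{i+1}\oplus\dots\oplus\fu_{i+n-1}$ and $\fu_{i-1}\oplus\dots\oplus\fu_{i-n+1}$. The group $G_\alpha H$ acts on each side, and $\exp(x)$ acts as $\exp(\ad x)$ for $x\in\fu_{\pm\alpha}$. For such $x$ and for $v$ in a side, we often write $xv$ for $[x,v]$.

If $\beta$ is long, then $\fu_\beta$ is abelian, and $x^3=0$ on both sides of $\beta$ for all $x\in\fu_\beta$. Indeed, for $\beta=b$ and the positive side, $x$ raises the filtration by the coefficient of $b$, which takes values in $\{0,1,2\}$.

\begin{lemma}\label{le:basic}
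Let $\alpha=\alpha_i$, and let $\mu=\exp(y)\exp(x)\exp(y')$ be a Weyl element for $\alpha$.
\begin{enumerate}
\item For $v\in\fu_{i+n-1}$, we have $\exp(x)v=\exp(-y)\mu v$. In particular, $\mu v$ is the $\fu_{i+1}$-component of $\exp(x)v$.
\item No non-zero element of $\fu_i$ centralizes $\fu_{i+n-1}$.
\item The elements $y$ and $y'$ are determined by $x$.
\item The element $\mu$ is also a Weyl element for $-\alpha$, with middle factor $\exp(y)$. Every invertible element of $\fu_{-\alpha}$ occurs as $y$ for some $x$.
\item If $\alpha_j\neq-\alpha$ makes an obtuse angle with $\alpha$, then no non-zero element of $\fu_j$ centralizes $\fu_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $y'v=0$ and $\mu v\in\fu_{i+1}$.

For (ii), let $z\in\fu_{i+n-1}$ be invertible and $0\neq v\in\fu_i$. By the mirror version of (i), $\exp(z)v$ has a non-zero component in $\fu_{i+n-2}$, so $[z,v]\neq0$.

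By (i), $x$ determines the action of $\exp(-y)$ on $\fu_{i+1}$, and hence $y$, by (ii). The same argument for $\mu^{-1}$ determines $y'$. This proves (iii).

For (iv), observe that $\mu=u'uu''$ can be rewritten as $(\mu u''\mu^{-1})u'u$ and as $uu''(\mu^{-1}u'\mu)$. Apply the first formula to $\alpha$ and the second to $-\alpha$.

For (v), we may assume $i<j<i+n$, so that $j':=2i+n-j<j$. Suppose that $v\in\fu_j$ centralizes $\fu_\alpha$. By (iv), $\mu=\exp(x')\exp(y)\exp(x)$ with $x'\in\fu_\alpha$, so $\exp(-x')\mu v=\exp(y)v$. The left-hand side lies in $\fu_{i+1}\oplus\dots\oplus\fu_{j'}$, while the right-hand side has $\fu_j$-component $v$. Hence $v=0$.
\end{proof}

\section{Long roots and the grading of $L_*$}\label{se:grading}

So far, the bracket on $L_*$ is only compatible with the cyclic order. We now produce enough elements of $H$ to make it homogeneous.

Let $\beta=\alpha_i$ be long. Define $Q=Q_-\oplus Q_0\oplus Q_+$ by
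\[ (Q_-,Q_0,Q_+):=\begin{cases}(\fu_{i+2},\,0,\,\fu_{i+1})&\text{if }n=3,\\(\fu_{i+3},\,\fu_{i+2},\,\fu_{i+1})&\text{if }n=4,\\(\fu_{i+4},\,0,\,\fu_{i+2})&\text{if }n=6.\end{cases} \]
This is a $G_\beta$-module in which $\fu_\beta$ raises and $\fu_{-\beta}$ lowers the index. By Lemma~\ref{le:basic}(ii), $\fu_\beta$ acts faithfully on $Q_-$ and $\fu_{-\beta}$ acts faithfully on $Q_+$. (For $n=6$, apply the proof of that lemma to the subsystem $A_2$ of long roots.)

\begin{lemma}\label{le:scale}
For each invertible $e\in\fu_\beta$, there is a unique $f=f(e)\in\fu_{-\beta}$ such that
\[ \mu(\lambda e):=\exp(-\lambda^{-1}f)\exp(\lambda e)\exp(-\lambda^{-1}f) \]
is a Weyl element for all $\lambda\in k^\times$.
\end{lemma}
\begin{proof}
Let $\mu=\exp(-f)\exp(e)\exp(-f')$ be a Weyl element. For $v\in Q_-$,
\begin{equation}\label{eq:pm}
\exp(e)v=\exp(f)\mu v\quad\text{and}\quad\exp(-e)v=\exp(-f')\mu^{-1}v.
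\end{equation}
If $Q_0=0$, this gives $eQ_-=Q_+$ and $fev=v=f'ev$, so $f=f'$. If $n=4$, then $f=f'$ by assumption.

Write $e=e_1+e_2$ and $f=f_1+f_2$ as operators on $Q$, where $e_j$ and $f_j$ shift the index by $j$. Comparing components in \eqref{eq:pm} gives the identities
\[ \mu^{\pm1}=\tfrac12e_1^2\pm e_2,\qquad e_1=f_1(\tfrac12e_1^2\pm e_2),\qquad 1=(\tfrac12f_1^2\pm f_2)(\tfrac12e_1^2\pm e_2) \]
on $Q_-$. Hence $f_1e_2=0$ and $f_2e_1^2=0$ on $Q_-$, and it follows that
\[ \exp(\lambda e)v=\exp(\lambda^{-1}f)\bigl(\tfrac12\lambda^2e_1^2+\lambda e_2\bigr)v. \]
So $g:=\mu(\lambda e)$ and $g^{-1}=\mu(-\lambda e)$ both map $Q_-$ into $Q_+$.

By (T4), $\mu^{-1}g=u_1uu_2h$ with $u_1,u_2\in U_{-\beta}$, $u\in U_\beta$ and $h\in H$. This element maps $Q_-$ into itself, so $u$ fixes $Q_-$ and $u=1$. Now $g^{-1}Q_-\subseteq Q_+$ shows that $u_1u_2$ fixes $Q_+$, so $u_1u_2=1$. Thus $g\in\mu H$.
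\end{proof}

Applying Lemma~\ref{le:scale} to $-\beta$ and using Lemma~\ref{le:basic}(iv), we find
\begin{equation}\label{eq:braid}
\mu(e)=\exp(e)\exp(-f)\exp(e)=\mu(-f),\qquad\mu(e)f=-e,\qquad f(f(e))=e.
\end{equation}
Put $t_e(\lambda):=\mu(\lambda e)\mu(e)^{-1}\in H$. Then $t_e(\lambda)=t_{-f}(\lambda^{-1})$.

\begin{lemma}\label{le:sl2}
Let $e\in\fu_\beta$ be invertible and $f=f(e)$.
\begin{enumerate}
\item On each side of $\beta$, the operators $e$, $[e,f]$, $f$ form an $\ssl_2$-triple. Each side is a direct sum of irreducible modules of dimension at most $3$, and $t_e(\lambda)$ acts as $\lambda^m$ on the vectors of weight $m$.
\item The element $t_e(\lambda)$ acts on $\fu_{\pm\beta}$ as $\lambda^{\pm2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:braid} for $\lambda e$, we have $\exp(\lambda\ad e)f=-\lambda^2\exp(\lambda^{-1}\ad f)e$ as operators on a side. Both exponentials stop at degree $4$. The odd part in $\lambda$ reads $\lambda^4(\ad e)^3f+(\ad f)^3e=0$, so both terms vanish. The even part then gives $(\ad e)^2f=-2e$ and $(\ad f)^2e=-2f$. Since $e^3=f^3=0$, the remaining claims are standard \cite{Jac}.

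(ii) We use a form of Hua's identity, as in the theory of special Moufang sets \cite{DS}. Let $e'$ be invertible, put $f':=f(e')$, and suppose that $f-f'$ is invertible. Then $z:=\mu(e)(f-f')$ is invertible. From $\exp(e)=\exp(f)\mu(e)\exp(f)$ and the same formula for $e'$, we get
\[ \exp(e-e')=\exp(f)\exp(z)\,\mu(e)\mu(e')^{-1}\exp(-f'). \]
Substituting the same formula for $z$ shows that $e-e'$ is invertible, with $f(e-e')=f+f(z)$.

Now replace $e,e'$ by $\lambda e,\lambda e'$. Then $f$, $f'$ and $f(e-e')$ are divided by $\lambda$. Hence so is $f(z)$, which means that $z$ is multiplied by $\lambda$. Therefore $\mu(\lambda e)y=\lambda^2\mu(e)y$ for $y=f-f'$. This holds whenever $y$ and $f-y$ are invertible. By (T5), every element of $\fu_{-\beta}$ is a difference of two such elements. This proves the claim for $\fu_\beta$, and the claim for $\fu_{-\beta}$ follows from $t_e(\lambda)=t_{-f}(\lambda^{-1})$.
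\end{proof}

\begin{proposition}\label{pr:grading}
There is a decomposition $L_*=\bigoplus_{\delta\in\Phi}L_\delta$ with the following properties, where $L_\delta:=0$ for non-zero $\delta\notin\Phi$.
\begin{enumerate}
\item We have $\fu_\alpha=L_\alpha\oplus L_{2\alpha}$ for every indivisible root $\alpha$.
\item For $\beta$ long and $e\in L_\beta$ invertible, $t_e(\lambda)$ acts on $L_\delta$ as $\lambda^{\langle\delta,\beta^\vee\rangle}$.
\item The group $\widetilde W$ permutes the spaces $L_\delta$ according to $W$.
\item We have $[L_\gamma,L_\delta]\subseteq L_{\gamma+\delta}$ unless $\gamma$ and $\delta$ point in opposite directions.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{le:sl2}, each $t_e$ acts diagonally on $L_*$ with weights in $\{-2,\dots,2\}$, and it preserves each $\fu_j$. We first determine these weights.

In a side of $\beta$, a vector $v$ of weight $m>0$ is a highest weight vector, so $\mu(e)v$ is a non-zero multiple of $f^mv$. As $f$ moves towards $-\beta$, positive weights can only occur on $\fu_j$ if $\alpha_j$ makes an acute angle with $\beta$. Likewise, negative weights require an obtuse angle. If $\alpha_j$ is adjacent to $\beta$, then $e\fu_j=0$. A vector of weight $0$ in $\fu_j$ would then be fixed by $\mu(e)$, which is impossible. Using $Q$ for the long roots at $60^\circ$, we obtain the following table.
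\[
\begin{array}{l|cccc}
\alpha_j&\beta&\text{short, adjacent to }\beta&\text{long, at }60^\circ\text{ to }\beta&\text{orthogonal to }\beta\\\hline
\text{weights}&2&1\text{ or }2&1&0
\end{array}
\]
The weights for the remaining roots are the negatives of these.

In particular, each $t_{e'}(\nu)$ acts on $\fu_\beta$ as a scalar $c$. So it conjugates $t_e(\lambda)$ to $t_{ce}(\lambda)=t_e(c\lambda)t_e(c)^{-1}$, which acts on $L_*$ in the same way as $t_e(\lambda)$. Hence all these operators commute, and we can diagonalize them simultaneously. (The argument below shows that there are only finitely many joint eigenspaces.)

Let $\alpha$ be short, and let $\beta,\beta'$ be long roots adjacent to $\alpha$, possibly equal. Suppose that $0\neq v\in\fu_\alpha$ has weight $2$ for $t_e$ and weight $1$ for $t_{e'}$, where $e\in\fu_\beta$ and $e'\in\fu_{\beta'}$. Then $fv\neq0$ has weight $0$ for $t_e$. So it lies in $\fu_\gamma$, where $\gamma$ is orthogonal to $\beta$ and on the same side as $\alpha$. Its weight for $t_{e'}$ is $1-\langle\beta,\beta'^\vee\rangle$. There are three cases.
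\begin{itemize}
\item If $\beta=\beta'$, this weight is $-1$, but $\gamma$ is orthogonal to $\beta'$.
\item If $\beta\neq\beta'$ and $n=4$, it is $1$, but $\gamma=\beta'$.
\item If $\beta\neq\beta'$ and $n=6$, it is $0$, but $\gamma$ is adjacent to $\beta'$.
\end{itemize}
Each case contradicts the table. So all these $t_e$ have the same weight spaces in $\fu_\alpha$. We call them $L_\alpha$ and $L_{2\alpha}$, and we put $L_\beta:=\fu_\beta$ for $\beta$ long. This proves (i) and (ii). Part (iii) follows because $\widetilde W$ permutes the $t_e$.

For (iv), suppose that $[L_\gamma,L_\delta]$ has a non-zero component in $L_\eta$. Then $\eta$ lies in the cone spanned by $\gamma$ and $\delta$, and $\lambda^{r}=1$ for all $\lambda\in k^\times$, where $r:=\langle\gamma+\delta-\eta,\beta^\vee\rangle$ and $\beta$ is any long root. We have $|r|\leq6$, and $|r|=6$ is impossible because $\eta$ lies in that cone. Since $|k^\times|\geq6$, we get $r=0$ for all $\beta$. So $\eta=\gamma+\delta$.
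\end{proof}

We do not claim that $\exp(L_{2\alpha})$ is the group $U_{2\alpha}$ of Definition~\ref{def:shape}. That group will not be used again.

We write $x\in\fu_\alpha$ as $x_1+x_2$ with $x_j\in L_{j\alpha}$. A map $P$ from $\fu_\alpha$ to a vector space is \emph{homogeneous of degree $d$} if $P(x)$ is a sum of multilinear expressions, each with $r$ arguments $x_1$ and $s$ arguments $x_2$, where $r+2s=d$.

\begin{lemma}\label{le:density}
If $P$ is homogeneous of degree $d\leq4$ and vanishes on the invertible elements of $\fu_\alpha$, then $P=0$.
\end{lemma}
\begin{proof}
The dilations $\sigma_\lambda(x):=\lambda x_1+\lambda^2x_2$ are automorphisms of $\fu_\alpha$ that preserve invertibility. This follows from Lemma~\ref{le:scale} if $\alpha$ is long. If $\alpha$ is short, then $\sigma_\lambda$ is induced by $t_e(\lambda)$ for a long root adjacent to $\alpha$.

Write $*$ for the group law on $\fu_\alpha$, and let $x\in\fu_\alpha$. By (T5), there is an invertible $z$ such that $\sigma_\lambda^{-1}(x)*z$, and hence $x*\sigma_\lambda(z)$, is invertible for $\lambda=1,2,3,4$. Now $P(x*\sigma_\lambda(z))$ is a polynomial in $\lambda$ of degree at most $d$, and the coefficient of $\lambda^d$ is $P(z)=0$. It has four zeros, so its constant term $P(x)$ vanishes.
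\end{proof}

\section{Lie algebras of rank one}\label{se:rank1}

Let $\fn:=\fu_1\oplus\dots\oplus\fu_n$. For $\alpha\in\{a,b\}$, let $N_\alpha$ be the side of $\alpha$ contained in $\fn$, so that $\fn=\fu_\alpha\ltimes N_\alpha$. By Lemma~\ref{le:basic}(ii), we can identify $\fu_\alpha$ and $\fu_{-\alpha}$ with subalgebras of $\Der(N_\alpha)$. Brackets between them are now commutators of operators. Our goal is the following result.

\begin{proposition}\label{pr:closure}
For $\alpha\in\{a,b\}$, the space
\[ \fg_\alpha:=\fu_{-\alpha}\oplus\bigl([L_\alpha,L_{-\alpha}]+[L_{2\alpha},L_{-2\alpha}]\bigr)\oplus\fu_\alpha \]
is a subalgebra of $\Der(N_\alpha)$.
\end{proposition}

\subsection{A reduction}

An operator on $N_\alpha$ has \emph{degree $j$} if it maps each $L_\delta$ to $L_{\delta+j\alpha}$. The $\alpha$-strings in $N_\alpha$ have at most four terms, so $\Ad(\exp x)=\exp(\ad x)$ on $\End(N_\alpha)$ for $x\in\fu_{\pm\alpha}$.

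Let $x\in\fu_\alpha$ be invertible, and write $\exp(x)=\exp(y)\mu u'$, with $y=y_1+y_2\in\fu_{-\alpha}$, $u'\in U_{-\alpha}$ and $\mu$ a Weyl element. Let $Z$ be either an element of $\fu_{-\alpha}$, or an operator of degree $0$ normalizing both $\fu_\alpha$ and $\fu_{-\alpha}$. Then $\Ad(\mu u')Z=Z_0+z_1+z_2$, with $Z_0$ of degree $0$ and $z_j\in L_{j\alpha}$. Applying $\Ad(\exp y)$, we obtain
\begin{equation}\label{eq:key}
\exp(\ad x)Z=z_2+\bigl(z_1+[y_1,z_2]\bigr)+(\text{terms of degree}\leq0).
\end{equation}

\begin{lemma}\label{le:X}
Let $X:=L_\alpha+[L_{2\alpha},L_{-\alpha}]$. Then
\begin{gather*}
[L_\alpha,[L_\alpha,L_{-\alpha}]]\subseteq X,\qquad[L_\alpha,X]\subseteq L_{2\alpha},\\
[L_{2\alpha},X]=0,\qquad[L_{2\alpha},[L_{2\alpha},L_{-2\alpha}]]\subseteq L_{2\alpha}.
\end{gather*}
If $X=L_\alpha$, and in particular if $\alpha$ is long, then Proposition~\ref{pr:closure} holds for $\alpha$.
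\end{lemma}
\begin{proof}
Take $Z\in L_{-\alpha}$ in \eqref{eq:key}. The components of degree $1$, $2$ and $3$ of $\exp(\ad x)Z$ lie in $X$, $L_{2\alpha}$ and $0$, respectively. For $Z\in L_{-2\alpha}$, the component of degree $2$ lies in $L_{2\alpha}$. These four components are homogeneous in $x$ of degrees $2$, $3$, $4$ and $4$. By Lemma~\ref{le:density}, the same inclusions hold for all $x\in\fu_\alpha$. Using also the cases $x_1=0$ and $x_2=0$, we get
\begin{gather*}
(\ad x_1)^2L_{-\alpha}\subseteq X,\qquad[x_1,[x_2,L_{-\alpha}]]\subseteq L_{2\alpha},\\
(\ad x_2)^2L_{-\alpha}=0,\qquad(\ad x_2)^2L_{-2\alpha}\subseteq L_{2\alpha}.
\end{gather*}
Now polarize, using $[L_\alpha,L_\alpha]\subseteq L_{2\alpha}$ and $[L_{2\alpha},\fu_\alpha]=0$. This gives the four inclusions.

Suppose that $X=L_\alpha$. Conjugating by $\mu$ gives the same inclusions for $-\alpha$. By the Jacobi identity, the middle summand of $\fg_\alpha$ then normalizes $L_{\pm\alpha}$ and $L_{\pm2\alpha}$. Hence $\fg_\alpha$ is a subalgebra.
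\end{proof}

It remains to prove that $X=L_a$ when $\alpha=a$ is short. Here we use the second simple root. We fix an invertible $e\in L_b$ and put $f:=f(e)$.

\subsection{The short roots of $AG_2$}

\begin{lemma}\label{le:AG2}
If $n=6$, then $X=L_a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:sl2} and Proposition~\ref{pr:grading}, the maps
\[ \ad e\colon L_a\to L_{a+b},\qquad\ad e\colon L_{3a+b}\to L_{3a+2b},\qquad(\ad e)^2\colon L_{2a}\to L_{2a+2b} \]
are bijective. Let $w\in X$; it is a derivation of $N_a$ of degree $1$. After subtracting an element of $L_a$, we may assume that $we=0$. We will show that $w=0$.

Let $x\in L_a$ and $s:=[w,x]$. Then $s\in L_{2a}$ by Lemma~\ref{le:X}, and $w(xe)=se$. Since $a+2b\notin\Phi$, we have $[xe,e]=0$. Applying $w$ gives $[se,e]=0$, so $s=0$. Together with Lemma~\ref{le:X}, this shows that $w$ commutes with $\fu_a$.

Consequently, $w$ kills $L_{a+b}=L_ae$ and $L_{2a+2b}=[L_{2a}e,e]$. For $v\in L_{2a+b}$, we get $[wv,e]=w[v,e]=0$ with $wv\in L_{3a+b}$, so $wv=0$. For $c\in L_b$ and $x\in\fu_a$, we now have $x(wc)=w(xc)=0$. As $wc\in L_{a+b}$, Lemma~\ref{le:basic}(v) gives $wc=0$. Finally, $w$ kills $L_{3a+b}$ and $L_{4a+2b}$ for degree reasons, and hence also $L_{3a+2b}=[e,L_{3a+b}]$.
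\end{proof}

\subsection{The short roots of $BC_2$}

Let $n=4$, so that $N_a=L_b\oplus L_{a+b}\oplus L_{2a+b}\oplus L_{2a+2b}$. For $c\in L_b$, let $D_c$ act as $[\ad c,\ad f]$ on both sides of $b$, and on $L_b$ through the Lie algebra $\fg_b$. Then $D_c$ is a derivation of $\fn$. So it acts on $N_a$ and normalizes $\fu_a$.

\begin{lemma}\label{le:Dc}
The operator $D_c$ on $N_a$ also normalizes $\fu_{-a}$.
\end{lemma}
\begin{proof}
Call the spaces $L_b$, $L_{a+b}$, $L_{-a}$, $L_{-2a}$ \emph{upper}, and $L_a$, $L_{2a}$ \emph{lower}. They consist of highest and lowest weight vectors for $(e,f)$, respectively, of weight $\pm m$ with $m\in\{1,2\}$. Define
\[ \pi(c):=\begin{cases}(\ad c)^m(\ad e)^{-m}&\text{on an upper space},\\(\ad e)^{-m}(\ad c)^m&\text{on a lower space}.\end{cases} \]
Here $(\ad e)^{-m}$ is the inverse of the bijection between the two ends of the $b$-string. If $c$ is invertible, then $\mu(c)$ acts as $(\ad c)^m/m!$ on the lowest weight vectors of weight $-m$. So $h:=\mu(c)\mu(e)^{-1}$ acts as $\pi(c)$ on the upper spaces, and $h^{-1}$ acts as $\pi(c)$ on the lower spaces. The $\ssl_2$-relations give
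\[ \pi(e+\lambda c)=1\pm\lambda D_c+O(\lambda^2), \]
with the plus sign on the upper spaces and the minus sign on the lower spaces.

Let $z\in L_{-a}\cup L_{-2a}$, and let $(x,v)$ lie in $L_a\times L_{a+b}$ or in $L_{2a}\times L_b$. Then $[z,[x,v]]$ lies in an upper space. Since $h$ preserves brackets,
\[ \pi(c)\bigl[z,[\pi(c)x,v]\bigr]=\bigl[\pi(c)z,[x,\pi(c)v]\bigr] \]
for invertible $c$. Both sides are homogeneous in $c$ of the same degree, which is at most $4$. By Lemma~\ref{le:density}, the identity holds for all $c$. Substitute $e+\lambda c$ for $c$ and compare the coefficients of $\lambda$. This gives
\begin{equation}\label{eq:der}
D_c[z,w]=[D_cz,w]+[z,D_cw]
\end{equation}
for $w=[x,v]$. These elements span $L_{2a+b}$, by Lemma~\ref{le:basic}(i).

The same argument, applied to $\pi(c)[z,w]=[\pi(c)z,\pi(c)w]$, gives \eqref{eq:der} for $w\in L_{a+b}$. For $w$ in $L_b$ or $L_{2a+2b}$, all terms vanish.
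\end{proof}

\begin{lemma}\label{le:BC2}
If $n=4$, then $X=L_a$.
\end{lemma}
\begin{proof}
Let $x\in\fu_a$ be invertible. By Lemma~\ref{le:Dc}, we can take $Z=D_c$ in \eqref{eq:key}. The component of degree $1$ on the left is $[x_1,D_c]\in L_a$. Hence $[y_1,z_2]\in L_a$.

We compute $z_2$. Since $f$ commutes with $\fu_a$, we have $D_cx_j=[f,[x_j,c]]$. By Lemma~\ref{le:basic}(i),
\[ z_2=[x_2,D_c]+\tfrac12[x_1,[x_1,D_c]]=-\bigl[f,\ [x_2,c]+\tfrac12[x_1,[x_1,c]]\bigr]=-[f,\mu c]. \]
As $c$ runs through $L_b$, the element $\mu c$ runs through $L_{2a+b}$. Moreover, $[f,L_{2a+b}]=L_{2a}$. Therefore $[y_1,L_{2a}]\subseteq L_a$.

By Lemma~\ref{le:basic}(iv), $y$ can be any invertible element of $\fu_{-a}$. These elements generate $U_{-a}$, so their components $y_1$ span $L_{-a}$.
\end{proof}

This completes the proof of Proposition~\ref{pr:closure}.

\subsection{Normalizers}

The following consequence makes $\fg_a$ and $\fg_b$ compatible with each other.

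\begin{lemma}\label{le:normal}
An operator $D$ of degree $0$ on $N_\alpha$ that normalizes $\fu_\alpha$ also normalizes $\fu_{-\alpha}$.
\end{lemma}
\begin{proof}
Let $u\in U_{-\alpha}$ be invertible. By Lemma~\ref{le:basic}(iv), there is $g\in U_\alpha$ with $g=u\mu u'$, where $u'\in U_{-\alpha}$ and $\mu$ is a Weyl element. We have $\Ad(g)D=D+z$ with $z\in\fu_\alpha$. The operator
\[ \Ad(u^{-1})D+\Ad(u^{-1})z=\Ad(\mu)\Ad(u')D \]
has no components of negative degree. Since $\Ad(u^{-1})z\in\fg_\alpha$, it follows that $\Ad(u^{-1})D-D\in\fu_{-\alpha}$. The elements $u$ with this property form a subgroup, which is therefore $U_{-\alpha}$. Taking $u=\exp(y)$ with $y$ homogeneous and comparing degrees gives $[y,D]\in\fu_{-\alpha}$.
\end{proof}

\section{From parabolic Lie algebras to $\Phi$-graded Lie algebras}\label{se:glue}

Let $\fd$ be the Lie algebra of all derivations of $\fn$ preserving each $L_\delta$, and put $\fb:=\fd\ltimes\fn$. Let $\alpha\in\{a,b\}$. Restriction identifies $\fd$ with the algebra of derivations of $N_\alpha$ of degree $0$ that normalize $\fu_\alpha$. By Proposition~\ref{pr:closure} and Lemma~\ref{le:normal}, the space $\fm_\alpha:=\fu_{-\alpha}\oplus\fd\oplus\fu_\alpha$ is a subalgebra of $\Der(N_\alpha)$. We obtain two $\Lambda$-graded Lie algebras
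\[ \fp_\alpha:=\fm_\alpha\ltimes N_\alpha=\fu_{-\alpha}\oplus\fb\qquad(\alpha\in\{a,b\}), \]
and $G_\alpha H$ acts on $\fp_\alpha$ by automorphisms. To glue them, we recall the prolongation of Tanaka \cite{Tan}.

\begin{construction}\label{con:tanaka}
Let $\fp=\fm\ltimes\fr$ be a $\Lambda$-graded Lie algebra with finitely many weights, where $\fm$ acts faithfully on $\fr$. Let $\ell\colon\Lambda\to\Z$ be a homomorphism that is zero on the weights of $\fm$ and positive on those of $\fr$. A $\Lambda$-graded Lie algebra $M$ with $M_{\ell\geq0}=\fp$ is \emph{transitive} if no non-zero element of $M_{\ell<0}$ centralizes $\fr$.

Define $T_{-j}$ recursively as the space of derivations $\fr\to\fp\oplus T_{-1}\oplus\dots\oplus T_{-j+1}$ of $\ell$-degree $-j$. Put $T(\fp):=\fp\oplus\bigoplus_{j\geq1}T_{-j}$. For $z,z'$ of non-positive $\ell$-degree, define $[z,z']$ recursively by
\[ [[z,z'],v]=[[z,v],z']+[z,[z',v]]\qquad(v\in\fr). \]
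By induction on the degree, this is again a derivation, and every Jacobiator centralizes $\fr$ and hence vanishes. So $T(\fp)$ is a transitive Lie algebra. The same recursion shows that every transitive $M$ embeds in $T(\fp)$, and that every automorphism of $\fp$ preserving the $\ell$-degree extends uniquely to $T(\fp)$. None of this uses finite dimension, characteristic $0$, or generation of $\fr$ in degree one.
\end{construction}

First take $\fp=\fb$, with $\ell$ the height. Both $\fp_a$ and $\fp_b$ are transitive, so they embed in $T(\fb)$. Let $\wL$ be the subalgebra that they generate, and let $\wL_-$ be the subalgebra generated by $\fu_{-a}$ and $\fu_{-b}$. The space $\wL_-\oplus\fb$ is stable under $\ad\fu_{-a}$ and $\ad\fu_{-b}$, and hence under $\ad\wL_-$. So it is a subalgebra, and
\[ \wL=\wL_-\oplus\fd\oplus\fn. \]
The group $H$ acts on $\fb$, and hence on $\wL$.

\begin{proposition}\label{pr:glue}
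All non-zero weights of $\wL$ lie in $\Phi$. For $\alpha\in\{a,b\}$, the action of $G_\alpha H$ on $\fp_\alpha$ extends to a homomorphism $\rho_\alpha\colon G_\alpha H\to\Aut(\wL)$. It agrees with the given action of $H$, and $\rho_\alpha(\exp x)=\exp(\ad x)$ for $x\in\fu_{\pm\alpha}$. Weyl elements for $\alpha$ act on the weights as $s_\alpha$.
\end{proposition}
\begin{proof}
Let $\alpha'$ be the other simple root, and now let $\ell$ be the coefficient of $\alpha'$. Then $\wL_{\ell\geq0}=\fp_\alpha$. The centralizer of $N_\alpha$ in $\wL_{\ell<0}$ is graded and stable under $\fu_\alpha$. If it were non-zero, then a homogeneous element with maximal coefficient of $\alpha$ would centralize $\fn$, which is impossible. So $\wL$ embeds in $T(\fp_\alpha)$, on which $G_\alpha H$ acts. By transitivity, this action of $H$ agrees with the given one. We have to show that $G_\alpha$ preserves $\wL$.

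Let $x\in\fu_{\pm\alpha}$, let $\varphi$ be the automorphism of $T(\fp_\alpha)$ induced by $\exp(x)$, and put $E:=\sum_{j\leq6}(\ad x)^j/j!$. Then $\varphi=E$ on $\fp_\alpha$. We claim that $\varphi z=Ez$ for $z\in L_{-\alpha'}$, and then for $z\in L_{-2\alpha'}$.

For $v\in N_\alpha$, the element $[z,v]$ lies in $\fp_\alpha$ in the first case, and in $\fp_\alpha+L_{-\alpha'}$ in the second. So $\varphi[z,v]=E[z,v]$. By transitivity, it suffices to prove that $[Ez,Ev]=E[z,v]$. By the Leibniz rule, this holds if the elements
\[ [(\ad x)^iz,(\ad x)^jv]\qquad(i+j\geq7) \]
vanish. We check this using the coefficient of $\alpha$ in their weights.
\begin{itemize}
\item If $x\in\fu_\alpha$, the coefficient is at least $7$. In $\wL$, it is always at most $4$.
\item If $x\in\fu_{-\alpha}$ and $z\in L_{-\alpha'}$, the element lies in $\fp_\alpha$ and the coefficient is at most $4-7=-3$. In $\fp_\alpha$, it is at least $-2$.
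\item If $x\in\fu_{-\alpha}$ and $0\neq z\in L_{-2\alpha'}$, then $\alpha=b$, the coefficient is at most $2-7=-5$, and $\ell\geq-1$. A non-zero element with $\ell=-1$ has a non-zero bracket with $N_b$, lying in $\fp_b$. So its coefficient is at least $-4$.
\end{itemize}
This proves the claim. Since $\fp_\alpha$ and $\fu_{-\alpha'}$ generate $\wL$, the group $G_\alpha$ preserves $\wL$.

A Weyl element for $\alpha$ acts as $s_\alpha$ on the weights of $\fp_\alpha$, and hence on those of $T(\fp_\alpha)$. So the set of weights of $\wL$ is $W$-invariant. Each non-zero weight is a positive root or a sum of negative roots. In the second case, the longest element of $W$ maps it to a weight of positive height. Hence all non-zero weights lie in $\Phi$.

Finally, let $\gamma$ be any indivisible root and $x\in\wL_\gamma\oplus\wL_{2\gamma}$. Since $|\langle\delta,\gamma^\vee\rangle|\leq4$ for all $\delta\in\Phi$, we have $(\ad x)^5=0$ and $[(\ad x)^i\wL,(\ad x)^j\wL]=0$ for $i+j\geq7$. So $\exp(\ad x)$ is an automorphism of $\wL$. For $\gamma=\pm\alpha$, it agrees with $\varphi$ on generators, and hence on $\wL$.
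\end{proof}

\section{The action of $G$ on the Lie algebra}\label{se:action}

We now combine $\rho_a$ and $\rho_b$. Write $U_+:=U_{[1,n]}$ and $U_-:=U_{[n+1,2n]}$.

\begin{proposition}\label{pr:rho}
The maps $\rho_a$ and $\rho_b$ extend to a homomorphism $\rho\colon G\to\Aut(\wL)$. It maps each $U_\gamma$ onto $\exp(\ad(\wL_\gamma\oplus\wL_{2\gamma}))$. Moreover, $G=U_+U_-U_+H$.
\end{proposition}
\begin{proof}
Let $\widehat G\leq G\times\Aut(\wL)$ be generated by the graphs of $\rho_a$ and $\rho_b$. For elements and subgroups of $G_aH$ and $G_bH$, a hat denotes the lift to the corresponding graph. We have to show that the projection $\widehat G\to G$ is injective.

\emph{Step 1: the positive roots.} For a positive indivisible root $\delta$, put
\[ \widehat U_\delta:=\{(\exp x,\exp(\ad x))\mid x\in\fu_\delta\}. \]
The coefficient of $b$ in a weight of $\wL$ lies between $-2$ and $2$, so a product of five operators from $\ad N_a$ is zero. By the Baker--Campbell--Hausdorff formula, $\exp v\mapsto\exp(\ad v)$ is a homomorphism on $\exp(N_a)$. Together with $\rho_a$, it gives a homomorphism on $U_+=U_a\ltimes\exp(N_a)$. So the product $\widehat U_+$ of the groups $\widehat U_\delta$ is a group that projects isomorphically onto $U_+$.

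Choose Weyl elements $\mu_a$ and $\mu_b$. Since $\rho_\alpha$ extends the action on $\fp_\alpha$, the element $\hat\mu_\alpha$ conjugates $\widehat U_\delta$ to $\widehat U_{s_\alpha\delta}$ for all positive $\delta\neq\alpha$.

\emph{Step 2: the braid relation.} Let $\hat w$ be the product of $n-1$ factors that are alternately $\hat\mu_a$ and $\hat\mu_b$, the rightmost one being $\hat\mu_b$. Its image $w\in\widetilde W$ moves $a$ through positive roots to a simple root $\alpha$. So both components of $\hat w$ act in the same way on $\fu_a$.

Let $\exp(x)$ be the middle factor of $\mu_a$. Consider the second component of $\hat w\hat\mu_a\hat w^{-1}$, and the automorphism $\rho_\alpha(w\mu_aw^{-1})$. Both induce $s_\alpha$ on the weights, and both have the form
\[ \exp(\ad y)\exp(\ad wx)\exp(\ad y')\qquad(y,y'\in\fu_{-\alpha}). \]
The proof of Lemma~\ref{le:basic}(iii), which only uses the action on $N_\alpha$, shows that they are equal. Hence $\hat w\hat\mu_a\hat w^{-1}\in\hat\mu_\alpha\widehat H$. This is the braid relation, so $\widehat W:=\langle\widehat H,\hat\mu_a,\hat\mu_b\rangle$ satisfies $\widehat W/\widehat H\cong W$.

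\emph{Step 3: all roots.} Modulo $\widehat H$, every element of $\widehat W$ is given by a reduced word. If it maps a positive root $\delta$ to a positive root $\delta'$, then all intermediate roots are positive, so it conjugates $\widehat U_\delta$ to $\widehat U_{\delta'}$. We can therefore define $\widehat U_\gamma\leq\widehat G$ unambiguously for all indivisible $\gamma$, by conjugating with $\widehat W$. The second components of $\widehat U_\gamma$ form the group $\exp(\ad(\wL_\gamma\oplus\wL_{2\gamma}))$.

The product of any $n$ consecutive groups $\widehat U_\gamma$ is conjugate to $\widehat U_+$, so it is a group that embeds in $G$. Hence (T1) holds in $\widehat G$. Let $\widehat U_-$ be the product over the negative roots.

\emph{Step 4: the Gauss decomposition.} We use the rank reduction argument of Tavgen' \cite{Tav}. Let $\alpha\in\{a,b\}$. Let $R_+$ and $R_-$ be the products of the groups $\widehat U_\gamma$ over the positive and the negative roots $\gamma\neq\pm\alpha$, respectively. Both are normalized by $\widehat G_\alpha\widehat H$. By (T4),
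\[ \widehat U_+\widehat U_-\widehat U_+\widehat H=R_+R_-R_+\cdot\widehat U_\alpha\widehat U_{-\alpha}\widehat U_\alpha\widehat H=R_+R_-R_+\cdot\widehat G_\alpha\widehat H. \]
So this set is stable under left multiplication by $\widehat G_\alpha\widehat H$ for both $\alpha$, and hence equals $\widehat G$.

If $\hat u\hat v\hat u'\hat h$ projects to $1\in G$, then (T2) gives first $v=1$, and then $uu'=1$ and $h=1$. As $\widehat U_\pm$ and $\widehat H$ embed in $G$, the element itself is trivial.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a $6$-plump Tits $n$-gon of shape $\Phi\in\{A_2,BC_2,AG_2\}$ whose characteristic is $0$ or a prime $p\geq7$, and let $k$ be the corresponding prime field. Then there are a centerless graded Lie algebra
\[ L=L_0\oplus\bigoplus_{\delta\in\Phi}L_\delta \]
over $k$, generated by the spaces $L_\delta$ with $\delta\in\Phi$, and an injective homomorphism $\rho\colon G\to\Aut(L)$ with the following properties.
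\begin{enumerate}
\item For each indivisible root $\alpha$, we have $\rho(U_\alpha)=\exp(\ad(L_\alpha\oplus L_{2\alpha}))$.
\item The group $H$ consists of the elements of $G$ that preserve all spaces $L_\delta$.
\item For each long root $\beta$, there are $e\in L_\beta$ and $f\in L_{-\beta}$ such that $h_\beta:=[e,f]$ acts on each $L_\delta$ as $\langle\delta,\beta^\vee\rangle$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L$ be the subalgebra of $\wL$ generated by the non-zero weight spaces. It is an ideal, so it is preserved by $\rho(G)$, and (i) follows from Proposition~\ref{pr:rho}.

Let $e\in L_b$ be invertible and $f=f(e)$. By Lemma~\ref{le:sl2} and Proposition~\ref{pr:grading}, $[e,f]\in\fd$ acts as in (iii) on $\fn$. By transitivity, it does so on $\wL$. Conjugating by $\widetilde W$ gives (iii) for all long roots. The elements $h_\beta$ separate the weights, so the center of $L$ lies in $L_0$. It is zero because $\fd$ acts faithfully on $\fn$.

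With respect to the height, $\rho(U_+)$ and $\rho(U_-)$ are unitriangular in opposite directions. Moreover, $U_+$ and $U_-$ act faithfully on $L$. Indeed, write a non-trivial element as a product of exponentials, and let $x$ be the sum of the homogeneous components of least absolute height. Then $\ad x\neq0$ is the leading term of its action minus the identity.

Suppose that $g=uvu'h\in U_+U_-U_+H$ preserves all $L_\delta$, and hence also $L_0$. Then $\rho(v)$ is triangular in both directions, so $v=1$. Next, $\rho(uu')$ is diagonal and unitriangular, so $uu'=1$. This proves (ii).

Finally, if $g$ acts trivially on $L$, then $g\in H$, and $g$ centralizes all root groups. So $g$ is central and fixes an edge of $\Gamma$. As $G$ is transitive on edges, $g=1$.
\end{proof}

\section{Tits hexagons and structurable algebras}\label{se:hex}

We recall what we need from \cite{DMS}. An $AG_2$-graded Lie algebra $L$, generated by its root spaces, is called \emph{$(AG_2,A_2)$-graded} if it contains a copy of $\ssl_3$ on the long roots whose Cartan subalgebra acts on each $L_\delta$ by $\delta$. An idempotent $t$ in a structurable algebra $\A$ is \emph{conjugate-supplementary} if $t+\overline t=1$. Such a pair $(\A,t)$ gives an $(AG_2,A_2)$-grading on $K(\A)$. Conversely, by \cite[Theorem~5.5]{DMS}, every $(AG_2,A_2)$-graded Lie algebra over a field of characteristic different from $2$ and $3$ is, modulo its center, graded-isomorphic to such a $K(\A)$.

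The pair $(\A,t)$ is \emph{Tits-hexagonalizable} if the groups $\exp(\ad(L_\alpha\oplus L_{2\alpha}))$, with the stabilizer of all root spaces as torus, form the root group data of a Tits hexagon \cite[Definition~11.2]{DMS}.

\begin{theorem}\label{th:hex}
Let $\Gamma$ be a $6$-plump Tits hexagon. The following are equivalent.
\begin{enumerate}
\item The hexagon $\Gamma$ has shape $AG_2$, and its characteristic is $0$ or at least $7$.
\item The hexagon $\Gamma$ is the Tits hexagon of a Tits-hexagonalizable pair $(\A,t)$, where $\A$ is a structurable algebra over a field of characteristic different from $2$, $3$ and $5$, and $t\in\A$ is a conjugate-supplementary idempotent.
\end{enumerate}
In this case, the long root groups are isomorphic to the additive group of the alternative algebra $t\A t$.
\end{theorem}
\begin{proof}
If (ii) holds, then the grading of $K(\A)$ gives the commutator relations, with $U_{2\alpha}:=\exp(\ad L_{2\alpha})$.

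Assume (i), and let $L$ be as in Theorem~\ref{th:main}. Choose $e_1,f_1$ for the root $b$, and $e_2,f_2$ for the root $3a+b$, as in part (iii) of that theorem. Since $3a\notin\Phi$, we have $[e_1,f_2]=[e_2,f_1]=0$. The other Chevalley--Serre relations of type $A_2$ follow from (iii) and the grading. So these elements generate a copy of the simple Lie algebra $\ssl_3(k)$, and $L$ is $(AG_2,A_2)$-graded.

As $L$ is centerless, it is graded-isomorphic to $K(\A)$ for some pair $(\A,t)$. By parts (i) and (ii) of Theorem~\ref{th:main}, $\rho$ identifies $G$, $H$ and the root groups of $\Gamma$ with the data attached to $(\A,t)$. These data determine $\Gamma$. The last statement follows from the description of the root spaces in \cite[\S\S6--7]{DMS}.
\end{proof}

In particular, the commutator relations of every such hexagon are given by an $AG_2$-algebra satisfying the axioms listed in \cite[Appendix~A]{DMS}. We finish with the simple case, for all three values of $n$.

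\begin{corollary}\label{co:simple}
Let $\Gamma$ and $L$ be as in Theorem~\ref{th:main}, and suppose that the group $G$ is simple. Then $L$ is simple, and the following hold.
\begin{enumerate}
\item If the characteristic is not $7$, then $L$ is isomorphic to one of the following:
\begin{itemize}
\item $[R,R]$ modulo its center, for a simple associative algebra $R$;
\item $[S,S]$ modulo its center, where $S$ is the space of skew elements of a simple associative algebra with involution;
\item the Tits--Kantor--Koecher algebra of the Jordan algebra of a symmetric bilinear form;
\item a Lie algebra of type $G_2$, $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$ over its centroid.
\end{itemize}
\item If $n=6$ and $L$ is finite-dimensional over its centroid, for instance if $\Gamma$ is finite, then $\Gamma$ is the hexagon of one of the pairs $(\A,t)$ listed in \cite[Theorem~10.10]{DMS}.
\end{enumerate}
\end{corollary}
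\begin{proof}
Let $I$ be a non-zero ideal of $L$. It is graded, because the $h_\beta$ separate the weights. Since $L_0$ acts faithfully on $\fn$, the ideal contains a non-zero $x\in L_\delta$ for some $\delta\in\Phi$. The group $G$ preserves $I$, and its non-trivial element $\exp(\ad x)$ acts trivially on $L/I$. Hence $G$ acts trivially on $L/I$. So $[L_\gamma,L]\subseteq I$ for all $\gamma\in\Phi$. Bracketing with the $h_\beta$ gives $L_\gamma\subseteq I$, and thus $I=L$.

The element $h_b$ defines a non-trivial $5$-grading of $L$. By Zelmanov's theorem \cite[Theorem~1]{Zel}, a simple Lie algebra with such a grading, in characteristic $0$ or at least $11$, is one of the algebras in (i).

For (ii), view $L$ as an $(AG_2,A_2)$-graded Lie algebra over its centroid. Then $L\cong K(\A)$, where $\A$ is a finite-dimensional structurable algebra over that field, and $\A$ is central simple because $K(\A)$ is \cite[\S5]{All}. The theorem cited in (ii) lists all pairs $(\A,t)$ of this kind in characteristic different from $2$, $3$ and $5$.
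\end{proof}

\begin{thebibliography}{MW26b}

\bibitem[All]{All} B.~N. Allison, \emph{Models of isotropic simple Lie algebras}, Comm. Algebra \textbf{7} (1979), 1835--1875.

\bibitem[DMS]{DMS} T.~De Medts and M.~Smet, \emph{Lie algebras graded by the root system $AG_2$}, arXiv:2611.12536.

\bibitem[DS]{DS} T.~De Medts and Y.~Segev, \emph{Identities in Moufang sets}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5831--5852.

\bibitem[DW]{DW} T.~De Medts and T.~Wiedemann, \emph{From cubic norm pairs to $G_2$- and $F_4$-graded groups and Lie algebras}, arXiv:2602.06147.

\bibitem[Fau]{Fau} J.~R. Faulkner, \emph{Stable range and linear groups for alternative rings}, Geom. Dedicata \textbf{14} (1983), 177--188.

\bibitem[Jac]{Jac} N.~Jacobson, \emph{A note on three dimensional simple Lie algebras}, J. Math. Mech. \textbf{7} (1958), 823--831.

\bibitem[Khu]{Khu} E.~I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

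\bibitem[Laz]{Laz} M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{71} (1954), 101--190.

\bibitem[MW19a]{MW19a} B.~M\"uhlherr and R.~M. Weiss, \emph{Root graded groups of rank 2}, J. Comb. Algebra \textbf{3} (2019), 189--214.

\bibitem[MW19b]{MW19b} B.~M\"uhlherr and R.~M. Weiss, \emph{Tits triangles}, Canad. Math. Bull. \textbf{62} (2019), 583--601.

\bibitem[MW20]{MW20} B.~M\"uhlherr and R.~M. Weiss, \emph{The exceptional Tits quadrangles}, Transform. Groups \textbf{25} (2020).

\bibitem[MW22]{MW22} B.~M\"uhlherr and R.~M. Weiss, \emph{Tits polygons}, Mem. Amer. Math. Soc. \textbf{275} (2022), no.~1352.

\bibitem[MW26a]{MW26a} B.~M\"uhlherr and R.~M. Weiss, \emph{Stable pseudo-quadratic modules}, J. Comb. Algebra \textbf{10} (2026), 195--233.

\bibitem[MW26b]{MW26b} B.~M\"uhlherr and R.~M. Weiss, preprint on Tits hexagons (2026), as cited in \cite{DMS}.

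\bibitem[Shi]{Shi} Z.~Shi, \emph{Groups graded by finite root systems}, T\^ohoku Math. J. \textbf{45} (1993), 89--108.

\bibitem[Tan]{Tan} N.~Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

\bibitem[Tav]{Tav} O.~I. Tavgen', \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{54} (1990), 97--122.

\bibitem[Tim]{Tim} F.~G. Timmesfeld, \emph{Abstract root subgroups and simple groups of Lie-type}, Monographs in Mathematics 95, Birkh\"auser, 2001.

\bibitem[TW]{TW} J.~Tits and R.~M. Weiss, \emph{Moufang polygons}, Springer, 2002.

\bibitem[Vor]{Vor} E.~Voronetsky, \emph{Root graded groups revisited}, arXiv:2406.03558.

\bibitem[Wie]{Wie} T.~Wiedemann, \emph{Root graded groups}, arXiv:2404.02042.

\bibitem[Zel]{Zel} E.~I. Zelmanov, \emph{Lie algebras with a finite grading}, Mat. Sb. \textbf{124} (1984), 353--392.

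\end{thebibliography}

\end{document}
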